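\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\pt}[2]{\langle #1,\,#2\rangle}

\begin{document}

\title{Non-self-intersective dragon curves via an invariant hexagon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A strip of paper that is halved repeatedly, always in the same sense, and
then opened to one angle $\theta$ at every crease takes the form of a Dragon
curve. Akiyama, Kamiya and Wen proved that neither these broken lines nor
their fractal limit meet themselves when
$99.3438^{\circ}<\theta\le180^{\circ}$. We give a short proof of this result,
based on one convex hexagon and a few linear inequalities. The proof works in
the larger range $97.0936^{\circ}\le\theta\le180^{\circ}$.
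\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

Halve a strip of paper $k$ times, always in the same sense, and open every
crease to the angle $\theta$. Seen from its edge, the strip is now a broken
line of $2^{k}$ segments, the Dragon curve of order $k$ with unfolding angle
$\theta$. For $\theta=90^{\circ}$ this is the Heighway Dragon, which by
Davis--Knuth \cite{DK} touches itself at creases but never repeats a segment.

One might expect every contact to disappear as soon as $\theta>90^{\circ}$.
Albers \cite{Alb} showed otherwise: the curve of order $10$ crosses itself for
$90^{\circ}<\theta<95.126^{\circ}$. Tabachnikov \cite{Tab} asked for the
critical angle, and the history of the question is told in
Allouche--Mend\`es France--Skordev \cite{AFS}.
Akiyama--Kamiya--Wen \cite{AKW} proved that for $\theta>99.3438^{\circ}$ the
curves of all orders, and also their renormalized limit, are free of
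self-intersections. Their proof uses a polygon with infinitely many sides.
Recently, Albers--Guo--Guo \cite{AGG} lowered the bound for the broken lines
to $98.195^{\circ}$, working in the range $\theta\le108^{\circ}$ with a region
bounded by logarithmic spirals. They conjecture that $96.241^{\circ}$ is
enough.

Both proofs build an invariant region whose two images touch only at the
midpoint of the curve. Such a region has to wind infinitely often, and much of
the work goes into controlling it. In this paper we allow the two images to
overlap, and then a convex hexagon suffices. We first fix the objects, in the
notation of \cite{AKW}.

\begin{defn}\label{def1}
For $0\le\xi<\pi/4$, put $\theta=\pi-2\xi$,
$\alpha=e^{-i\xi}/(2\cos\xi)$, and
$$
f_{1}(z)=\alpha z,\qquad f_{2}(z)=1-\overline{\alpha}z .
$$
The renormalized Dragon curves are $D_{0}=[0,1]$ and
$D_{k}=f_{1}(D_{k-1})\cup f_{2}(D_{k-1})$ for $k\ge1$. The limit Dragon curve
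$\mathcal{D}(\xi)$ is the attractor of $\{f_{1},f_{2}\}$, that is, the unique
non-empty compact set $K\subset{\bf C}$ with $K=f_{1}(K)\cup f_{2}(K)$
{\rm(}Hutchinson \cite{Hut}{\rm)}. We write $f_{ab}=f_{a}\circ f_{b}$ and
$\rho=-\overline{\alpha}/\alpha=e^{-i\theta}$.
\end{defn}

We say that $D_{k}$ has no self-intersection if the path running through its
$2^{k}$ segments in order is injective. Thus even a contact at a crease is
excluded. The following criterion handles the broken lines and their limit
together.

\begin{proposition}\label{Arc}
Let $0<\xi<\pi/4$. Suppose that a compact set $X\subset{\bf C}$ contains
$[0,1]$ and satisfies

{\rm (i)} $f_{1}(X)\cup f_{2}(X)\subset X$,

{\rm (ii)} $f_{1}(X)\cap f_{21}(X)=\emptyset$ and
$f_{11}(X)\cap f_{2}(X)=\emptyset$,

{\rm (iii)} $\rho X\cap f_{2}(X)=\emptyset$ and
$X\cap\rho f_{2}(X)=\emptyset$.

\noindent
Then $\mathcal{D}(\xi)$ is a simple arc, and no $D_{k}$ has a
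self-intersection.
\end{proposition}

The idea of comparing the two spirals at the midpoint, and of using their
scale invariance, comes from \cite[Sections 6 and 7]{AKW}. Here we apply it to
the curves themselves, so that the spirals need not be enclosed. The last
step, from a one-point intersection to a simple arc, is classical; see Hata
\cite{Hata}. We include its proof, and we use no result of \cite{AKW} or
\cite{AGG}.

Proposition \ref{Arc} is proved in Section \ref{homeo}. A hexagon $\HH$ is
defined in Section \ref{hexagon}, and the three conditions for $X=\HH$ are
checked in Sections \ref{proofI} and \ref{proofII}. To state the outcome, let
$r_{1}\approx0.445042$ be the root in $(0,1)$ of
$$
p(r)=1-2r-r^{2}+r^{3},
$$
and define $\xi_{1}\in(0,\pi/4)$ by $4\cos^{2}\xi_{1}=1/r_{1}$. Then
$\xi_{1}\approx0.723495$, and the corresponding unfolding angle is
$97.09355\ldots^{\circ}$.

\begin{theorem}\label{MainTheorem}
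If $0\le\xi<\xi_{1}$, then $\mathcal{D}(\xi)$ is a simple arc.
\end{theorem}

\begin{theorem}\label{Main2}
If $0\le\xi<\xi_{1}$, then $D_{k}$ has no self-intersection for any $k\ge1$.
\end{theorem}

Theorems 1 and 2 of \cite{AKW} are the same statements for $0\le\xi<\xi_{0}$,
where $\xi_{0}\approx0.703858<\xi_{1}$.

\section{Preliminaries}\label{preliminary}

Put $r=|\alpha|^{2}=1/(4\cos^{2}\xi)$. This is an increasing function of
$\xi$, and $1/4<r<1/2$ for $0<\xi<\pi/4$. The polynomial $p$ decreases on
$[0,1]$, with $p(4/9)=1/729$ and $p(1/2)=-1/8$. Hence $4/9<r_{1}<1/2$, and
\begin{equation}\label{range}
\xi<\xi_{1}\iff p(r)>0 .
\end{equation}
From $\alpha+\overline{\alpha}=1$ and $\alpha\overline{\alpha}=r$ we get
$\alpha^{2}=\alpha-r$, $\rho=-\overline{\alpha}^{2}/r$, and
\begin{equation}\label{second}
f_{21}(z)=1-rz,\qquad f_{12}(z)=\alpha-rz,\qquad
f_{22}(z)=\alpha+\overline{\alpha}^{2}z=f_{12}(\rho z).
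\end{equation}

Define paths $\gamma_{k}:[0,1]\to{\bf C}$ by $\gamma_{0}(u)=u$ and
\begin{equation}\label{path}
\gamma_{k}(u)=
\begin{cases}
f_{1}(\gamma_{k-1}(2u)) & (0\le u\le 1/2),\\
f_{2}(\gamma_{k-1}(2-2u)) & (1/2\le u\le 1).
\end{cases}
\end{equation}
Since $f_{1}(0)=0$, $f_{2}(0)=1$ and $f_{1}(1)=f_{2}(1)=\alpha$, each
$\gamma_{k}$ is a continuous path from $0$ to $1$, and it runs through the
segments of $D_{k}$ in order. The recursion contracts the supremum distance by
the factor $|\alpha|<1$. So $\gamma_{k}$ converges uniformly to a path
$\gamma_{\infty}$, and \eqref{path} holds for $k=\infty$ with the convention
$\infty-1=\infty$. The image $D_{\infty}$ of $\gamma_{\infty}$ is compact and
equals $f_{1}(D_{\infty})\cup f_{2}(D_{\infty})$, so
$D_{\infty}=\mathcal{D}(\xi)$.

\section{Proof of Proposition \ref{Arc}}\label{homeo}

We have to show that $\gamma_{k}$ is injective for $0\le k\le\infty$. By (i)
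and the closedness of $X$, all the sets $D_{k}$ lie in $X$.

\medskip
\noindent{\bf Step 1 :} {\it The set $E_{k}=D_{k}\cap\rho D_{k}$ is $\{0\}$
for $0\le k\le\infty$.}

For $k\ge1$ we have $D_{k}=\alpha D_{k-1}\cup f_{2}(D_{k-1})$. By (iii),
$f_{2}(D_{k-1})$ misses $\rho D_{k}$, and $\rho f_{2}(D_{k-1})$ misses
$D_{k}$. Therefore
$$
E_{k}=\alpha D_{k-1}\cap\rho\alpha D_{k-1}=\alpha E_{k-1}.
$$
As $\rho$ is not real, $E_{0}=\{0\}$, which settles all finite $k$. The set
$E_{\infty}$ is bounded, contains $0$, and equals $\alpha^{n}E_{\infty}$ for
every $n\ge1$. So it is $\{0\}$ too.

\medskip
\noindent{\bf Step 2 :} {\it $f_{1}(D_{k})\cap f_{2}(D_{k})=\{\alpha\}$ for
$0\le k\le\infty$.}

For $k=0$ the two sets are the non-collinear segments $[0,\alpha]$ and
$[\alpha,1]$. For $k\ge1$ we have
$f_{a}(D_{k})=f_{a1}(D_{k-1})\cup f_{a2}(D_{k-1})$ for $a=1,2$. By (ii),
$f_{11}(D_{k-1})$ misses $f_{2}(D_{k})$, and $f_{21}(D_{k-1})$ misses
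$f_{1}(D_{k})$. Hence \eqref{second} and Step 1 give
$$
f_{1}(D_{k})\cap f_{2}(D_{k})=f_{12}(D_{k-1})\cap f_{22}(D_{k-1})
=f_{12}(E_{k-1})=\{\alpha\}.
$$

\noindent{\bf Step 3 :} {\it $\gamma_{k}$ is injective for $0\le k\le\infty$.}

If $\gamma_{k}$ is injective, then $\gamma_{k+1}$ is injective on each half of
$[0,1]$. By Step 2, the images of the halves share only the point
$\alpha=\gamma_{k+1}(1/2)$, so $\gamma_{k+1}$ is injective. This proves the
claim for finite $k$ by induction.

Now let $\gamma=\gamma_{\infty}$. By (ii), $0=f_{11}(0)\notin f_{2}(X)$ and
$1=f_{21}(0)\notin f_{1}(X)$. So $\gamma(u)=0$ forces $u<1/2$ and
$\gamma(2u)=0$; by repetition, $u=0$. Next, $\gamma(u)=1$ forces $u>1/2$ and
$\gamma(2-2u)=0$, so $u=1$. By \eqref{path}, it follows that $\gamma(u)=\alpha$
only for $u=1/2$. Suppose that $\gamma(u)=\gamma(v)$ with $u<v$. By Step 2 and
what we have just shown, $u\le1/2\le v$ is impossible. Thus $u$ and $v$ lie in
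the same half of $[0,1]$, and \eqref{path} yields two parameters at distance
$2(v-u)$ with the same image. This doubling cannot continue indefinitely in
$[0,1]$, so $\gamma$ is injective. Being a continuous injection of a compact
interval, it is a homeomorphism onto $\mathcal{D}(\xi)$. \qed

\section{A hexagon associated with $\mathcal{D}(\xi)$}\label{hexagon}

Let $0<\xi<\pi/4$. Since $\alpha$ is not real, every complex number has a
unique expression
$$
\pt{s}{t}:=\frac{s+t\alpha}{1-r^{2}},\qquad s,t\in{\bf R}.
$$
The identities of Section \ref{preliminary} give
$\alpha\pt{s}{t}=\pt{-rt}{s+t}$ and
$\overline{\alpha}\pt{s}{t}=\pt{s+rt}{-s}$. Consequently,
\begin{align}
f_{1}\pt{s}{t}&=\pt{-rt}{s+t},\label{F1}\\
f_{2}\pt{s}{t}&=\pt{1-r^{2}-s-rt}{s},\label{F2}\\
\rho\pt{s}{t}&=r^{-1}\pt{-(1-r)s-rt}{s+rt}.\label{Rho}
\end{align}

\begin{defn}\label{def2}
Let $J=[-r,1]$. We define
$$
\HH=\{\pt{s}{t}\ :\ s\in J,\ \ t\in J,\ \ s+t\in J,\ \ s+rt\ge-r^{2}\},
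$$
see Figure \ref{fig}.
\end{defn}

The set $\HH$ is compact and convex. It contains $0=\pt{0}{0}$ and
$1=\pt{1-r^{2}}{0}$, and hence $[0,1]$.

\begin{figure}[ht]
\caption{The hexagon $\HH$ for $\theta\approx99.34^{\circ}$, with its two
overlapping images (left) and with the sets $\rho^{\pm1}f_{2}(\HH)$ (right)}
\label{fig}
\medskip
\centering
\def\hexH{(1,0)--(0.5,-0.4245)--(0.0698,-0.4245)--(-0.1452,-0.2419)--(-0.2151,0.1826)--(0.7849,0.1826)--cycle}
\def\hexA{(0.5,-0.4245)--(0.0698,-0.4245)--(-0.1452,-0.2419)--(-0.1753,-0.0593)--(-0.03,0.1826)--(0.47,-0.2419)--cycle}
\def\hexB{(1,0)--(0.5,-0.4245)--(0.315,-0.4245)--(0.3848,0)--(0.5999,0.1826)--(0.7849,0.1826)--cycle}
\begin{tikzpicture}[scale=2.9,font=\footnotesize]
\begin{scope}[xshift=-2.1cm,scale=1.25]
\fill[gray!15] \hexA;
\fill[gray!35] \hexB;
\draw \hexA;
\draw \hexB;
\draw[thick] \hexH;
\fill (0,0) circle (0.01) node[left]{$0$};
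\fill (0.815,0) circle (0.01) node[right]{$1$};
\fill (0.5,-0.4245) circle (0.01) node[below]{$z_{0}$};
\node at (0.11,-0.22) {$f_{1}(\HH)$};
\node at (0.61,-0.09) {$f_{2}(\HH)$};
\end{scope}
\draw[thick] \hexH;
\filldraw[fill=gray!35,rotate=-99.34] \hexB;
\filldraw[fill=gray!35,rotate=99.34] \hexB;
\fill (0,0) circle (0.012) node[left]{$0$};
\node at (0.42,-0.1) {$\HH$};
\node at (0.36,-0.75) {$\rho f_{2}(\HH)$};
\node at (0.5,0.8) {$\rho^{-1}f_{2}(\HH)$};
\end{tikzpicture}
\end{figure}

\begin{remark}\label{rem1}
The choice of $\HH$ is guided by Wen's description \cite{Wen} of the convex
hull of $\mathcal{D}(\xi)$. The fixed point of $f_{22}\circ f_{11}$ is
$z_{0}=\pt{0}{1}$. Four vertices of $\HH$, namely $z_{0}$,
$\alpha z_{0}=\pt{-r}{1}$, $\alpha^{2}z_{0}=\pt{-r}{1-r}$ and
$f_{2}(\alpha^{2}z_{0})=\pt{1}{-r}$, are vertices of that hull. The other two
are $\pt{1}{0}$ and $\pt{0}{-r}$. The proofs below use only the inequalities
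of Definition \ref{def2}.
\end{remark}

\section{Proof of $f_{1}(\HH)\cup f_{2}(\HH)\subset\HH$ for
$0<\xi<\pi/4$}\label{proofI}

Put $c=1-r-r^{2}$. Since $r<1/2$, we have
\begin{equation}\label{cr}
c-r^{2}=(1+r)(1-2r)>0 .
\end{equation}

\begin{lemma}\label{lemma1}
For $0<\xi<\pi/4$, the set $X=\HH$ satisfies condition {\rm (i)}.
\end{lemma}

\noindent{\it Proof.}
Let $z=\pt{s}{t}\in\HH$. The numbers $s+rt$, $s+(1-r)t$ and $(1-r)s+rt$ are
convex combinations of $s$, $t$ and $s+t$, so they lie in $J$. In particular,
$s+rt\in[-r^{2},1]$. By \eqref{F1} and \eqref{F2}, the image $\pt{s'}{t'}$ of
$z$ satisfies the following.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l}
 & \text{under } f_{1} & \text{under } f_{2}\\ \hline
s' & -rt\in[-r,r^{2}] & 1-r^{2}-(s+rt)\in[-r^{2},1]\\
t' & s+t\in J & s\in J\\
s'+t' & s+(1-r)t\in J & 1-r^{2}-rt\in[c,1]\\
s'+rt' & rs\ge-r^{2} & 1-r^{2}-((1-r)s+rt)\ge-r^{2}
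\end{array}
$$
All intervals in the table lie in $J$, so both images belong to $\HH$. \qed

\section{Proof of the disjointness conditions for
$0<\xi<\xi_{1}$}\label{proofII}

\begin{lemma}\label{lemma2}
For $0<\xi<\xi_{1}$, the set $X=\HH$ satisfies conditions {\rm (ii)} and
{\rm (iii)}.
\end{lemma}

\noindent{\it Proof.}
Each of the four pairs of sets is separated by one of the linear forms
$\sigma\pt{s}{t}=s$ and $\lambda\pt{s}{t}=s+(1-r)t$.
Let $z=\pt{s}{t}\in\HH$. By \eqref{F1}, \eqref{second} and \eqref{cr},
$$
\sigma(f_{1}(z))=-rt\le r^{2}<c,\qquad
\sigma(f_{21}(z))=1-r^{2}-rs\ge c .
$$
Hence $f_{1}(\HH)\cap f_{21}(\HH)=\emptyset$. By \eqref{F1}--\eqref{cr},
\begin{align*}
\lambda(f_{2}(z))&=1-r^{2}-r(s+t)\ge c,\\
\lambda(\rho z)&=-rt\le r^{2}<c,\\
\lambda(f_{11}(z))&=(1-2r)(s+t)-r(1-r)t\\
&\le 1-2r+r^{2}(1-r)=c-r(1-r)^{2}<c .
\end{align*}
Hence $f_{2}(\HH)$ misses both $\rho\HH$ and $f_{11}(\HH)$.

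It remains to separate $\rho f_{2}(\HH)$ from $\HH$, on which $\sigma\ge-r$.
By \eqref{F2} and \eqref{Rho},
$$
-r\,\sigma(\rho f_{2}(z))=(1-r)(1-r^{2})-(1-2r)s-r(1-r)t .
$$
For $a,b\ge0$ we have $as+bt\le\max\{a,b\}$, because $s$, $t$ and $s+t$ are
at most $1$. (If $a\le b$, write $as+bt=a(s+t)+(b-a)t$; the other case is
symmetric.) Taking $a=1-2r$ and $b=r(1-r)$, we obtain
\begin{align*}
-r\,\sigma(\rho f_{2}(z))
&\ge(1-r)(1-r^{2})-\max\{1-2r,\ r(1-r)\}\\
&=r^{2}+\min\{r(1-r)^{2},\ p(r)\}>r^{2},
\end{align*}
where the last inequality is \eqref{range}. Thus $\sigma<-r$ on
$\rho f_{2}(\HH)$, and $\HH\cap\rho f_{2}(\HH)=\emptyset$. \qed

\section{Completion of the proofs of Theorems \ref{MainTheorem} and
\ref{Main2}}\label{proofTh}

If $\xi=0$, then $\alpha=1/2$, and \eqref{path} gives $\gamma_{k}(u)=u$ for
all $k\le\infty$, so both theorems hold. If $0<\xi<\xi_{1}$, then Lemmas
\ref{lemma1} and \ref{lemma2} allow us to apply Proposition \ref{Arc} with
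$X=\HH$. This proves both theorems. \qed

\section{Future Problems}\label{Fin}

We close with two questions.

\begin{enumerate}
\item[(i)] Can a non-convex set $X$ in Proposition \ref{Arc} reach the angle
$96.241^{\circ}$ conjectured in \cite{AGG}? Convex sets fail at $\xi=\xi_{1}$.
Indeed, any admissible $X$ contains $\mathcal{D}(\xi)$, and hence $z_{0}$,
$\alpha z_{0}$ and $\alpha^{2}z_{0}$. For $r=r_{1}$ the point
$\rho f_{2}(z_{0})=\pt{-r}{r/(1-r)}$ lies on the segment
$[\alpha z_{0},\alpha^{2}z_{0}]$, so a convex $X$ violates condition (iii).
\item[(ii)] Is the set of $\xi$ for which $\mathcal{D}(\xi)$ is a simple arc
an interval? Does it coincide with the set of $\xi$ for which no $D_{k}$ has a
self-intersection?
\end{enumerate}

\end{document}
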